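# Universality and Its Leading Correction in Directed Abelian Sandpile Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every two-dimensional directed abelian sandpile of finite range, an avalanche has exactly $s$ topplings with probability $As^{-4/3}[1+Bs^{-1/3}+o(s^{-1/3})]$. The amplitude $A$ is explicit, and $B$ is a universal constant times a quantity determined by two random walkers. It vanishes for two types of toppling neighborhood and is positive for all others.

---

Dhar and Ramaswamy (DR) [1] solved the directed sandpile in which a site topples onto two neighbors. Writing the size distribution as $P(s)\propto s^{1-\tau}$, they found $\tau=7/3$. Their solution needs avalanches without holes. Tully and Reiter [2] simulated rules that do produce holes, measured exponents up to $2.5$, and concluded that universality fails.

The closest later work is that of Dhar, Pruessner, Expert, Christensen and Zachariou [3]. They computed the mean square flux exactly for three neighbors and inferred the DR exponents by a scaling argument. They also reconciled simulations with these exponents by fitting correction terms. Rigorous results come from the equivalence of these sandpiles with voter models, river networks and aggregation with injection [4]. Newman, Ravishankar and Sun [5] proved convergence to the Brownian web for coalescing walks that can cross, and found the leading asymptotics of the survival probability. Roy, Saha and Sarkar [6] obtained the leading tail of the basin area in a network without crossings.

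Here we determine the point probability $P(s)$, together with its first correction, for every directed rule of finite range. The exponent is always $7/3$, contrary to [2]. The correction has a definite sign, and we identify exactly when it vanishes.

A model is specified as follows.

- **Lattice.** Sites are $y=(x,t)\in\mathbb Z^2$, where $t$ labels the rows. The order $\prec$ compares $t$ first and then $x$.
- **Critical height.** A site is stable if it holds at most $h_c$ grains. In the stationary state the heights are independent and uniform on $\{0,\dots,h_c\}$ [2,4].
- **Toppling rule.** An unstable site $y$ sends $f(\nu)\ge1$ grains to $y+\nu$ for each $\nu$ in a finite set $\mathcal N$, with $\sum f=h_c+1$. The set $\mathcal N$ generates $\mathbb Z^2$, and $1\le t(\nu)\le D:=\max_{\mathcal N}t$.

Any finite neighborhood that spans the plane and lies in an open half-plane takes this form in a suitable basis of the lattice it generates.

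Let $S$ be the avalanche size, given that the origin topples. Let $\xi$ have law $p=f/(h_c+1)$, and put
$$m=E\,t(\xi),\qquad X(x,t)=mx-t\,E\,x(\xi),\qquad \eta=X(\xi),\qquad \sigma^2=E\eta^2 .$$
Thus $X$ is the coordinate transverse to the sand current, and $E\eta=0$. Define a Markov chain $u_j$, absorbed at $0$, by
$$u\to u-\xi\ \ \text{if }u\succ0,\qquad u\to u+\xi\ \ \text{if }u\prec0, \tag{1}$$
and set
$$h(u)=\lim_{j\to\infty}E_u|X(u_j)|-|X(u)|,\qquad \ell=\lim_{x\to\infty}h(x,0). \tag{2}$$
Finally, let $\alpha=-\mathrm{Ai}'(0)/\mathrm{Ai}(0)=3^{1/3}\Gamma(2/3)/\Gamma(1/3)$.

**Theorem.** *There is a constant $\kappa$, the same for all rules, with $0.53<\alpha^2\le\kappa\le 1/(3\mathrm{Ai}(0))<0.94$, such that for every rule and every $\delta<1/126$,*
$$P(S=s)=\frac{s^{-4/3}}{(3\sigma)^{2/3}\,\Gamma(1/3)}\left[1+\frac{2\kappa\ell}{(3\sigma^2s)^{1/3}}+O(s^{-1/3-\delta})\right]. \tag{3}$$
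*The length $\ell$ is zero if $\mathcal N=\{a,b\}$ or $\mathcal N=\{a,b,a+b\}$, and positive otherwise. If $D=1$ and $\hat p(\theta)=Ee^{i\theta x(\xi)}$, then*
$$\ell=\frac1{2\pi}\int_{-\pi}^{\pi}\left[\frac{2\sigma^2}{1-|\hat p(\theta)|^2}-\frac1{1-\cos\theta}\right]d\theta. \tag{4}$$

The proof starts from the interval method for aggregation with injection [7] and its Airy function solution [8]. For rules with holes the interval equations do not close. The analogous difficulty for finite reaction rates was treated by an approximation in [9]. Steps (i)–(v) evaluate the unclosed term asymptotically, and steps (vi)–(vii) invert the resulting generating function. The positive constants $c,C$ may depend on the rule.

**(i) Two lines.** Give each site $y$ an independent copy $\xi_y$ of $\xi$, and call $y-\xi_y$ its parent. The successive ancestors of a site form its *line*. Given the earlier rows, a site of the sandpile topples, independently of the others in its row, with probability
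$$\pi_y=\sum_\nu p(\nu)\mathbf 1\{y-\nu\text{ toppled}\},$$
and it cannot topple twice. So $S$ has the law of $S_0$, where $S_y$ counts the descendants of $y$, including $y$ itself. This is the equivalence of [4].

The chain (1) is the separation of two lines when we always advance the one whose current site is later in $\prec$. We need only the invariant set $|t(u)|\le3D$. Until absorption, $X(u_j)$ is a martingale with bounded increments of variance $\sigma^2$.

Let $u_*$ be $0$, or $(x,0)$ with $x$ large, and let $|u-u_*|$ be bounded. Write $u-u_*=\sum\nu_i-\sum\nu_j'$ with steps in $\mathcal N$. The chain can subtract the $\nu_i$ and add the $\nu'_j$ in the order that (1) demands. Comparing $t$-coordinates shows that the required list is never empty before $u_*$ is reached. Hence $u_*$ is reached in a bounded number of steps with probability at least $c$.

By optional stopping, the time to enter $|X|\le C$ exceeds $n$ with probability at most $C|u|n^{-1/2}$. Each entry gives a fixed chance of absorption. Allotting $n/(2j^2)$ steps to the $j$th attempt and summing gives
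$$P_u(u_n\ne0)\le C|u|n^{-1/2}. \tag{5}$$

Put $e(r)=\frac12(E|r+\eta|-|r|)$. This function is nonnegative and compactly supported, with integral $\sigma^2/2$. A step from $u\prec0$ raises the mean of $|X|$ by $2e(X(u))$, and the number of visits to a bounded set has a geometric tail. So $h$ is well defined, even, nonnegative and bounded, with $h(0)=0$ and
$$h(u)=2e(X(u))+Eh(u+\xi)\qquad(u\prec0). \tag{6}$$
For large $r$, $h$ is harmonic on $X\ge r$. From every state with $X\ge r+C$, the chain reaches one fixed site $(x,0)$ with probability at least $c$ before $X$ drops below $r$. The oscillation of $h$ on $X\ge r+C$ is therefore at most $1-c$ times its oscillation on $X\ge r$. Thus $h(u)\to\ell$ exponentially fast as $|u|\to\infty$. The same argument shows that $\ell>0$ if $h(x,0)>0$ for one large $x$.

This last condition holds if two distant lines can exchange order without meeting, because $X$ cannot change sign without a step that raises the mean of $|X|$. Let $a,b\in\mathcal N$ maximize and minimize $X/t$. Let the right line take steps $-a$ and the left line steps $-b$.

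- If $\mathbb Za+\mathbb Zb\ne\mathbb Z^2$, at most one preliminary step puts their separation outside this sublattice. They then cross without meeting.
- Otherwise every $\nu\in\mathcal N$ equals $ia+jb$ with integers $i,j\ge0$. If some $i\ge2$, the right line can use that step to skip the constant $a$-coordinate of the left line. The case $j\ge2$ is symmetric.
- In the remaining case $\mathcal N\subseteq\{a,b,a+b\}$. The chain started at $(x,0)$ stays in the quadrant $i\ge0\ge j$, where $X\ge0$, so $\ell=0$.

For $D=1$, two steps of (1) make one step of the walk with characteristic function $|\hat p|^2$. Its potential kernel $\int(1-\cos x\theta)(1-|\hat p|^2)^{-1}d\theta/2\pi$ vanishes at $0$ and is harmonic elsewhere. The difference between $2\sigma^2$ times this kernel and $|x|$ is the integral (4) with an extra factor $1-\cos x\theta$. It is bounded, so by (2) it equals $h(x,0)$. The Riemann–Lebesgue lemma gives (4).

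**(ii) Correlation bounds.** The leftmost descendant of $0$ in row $j$ has a line that avoids the line of its left neighbor for $j$ rows. Summing over its position, and using translation invariance and (5), gives
$$P(0\text{ has a descendant in a row}\ge n)\le Cn^{-1/2}. \tag{7}$$

Let $\lambda\neq0$ be small with $\operatorname{Re}\lambda\ge0$, and write
$$\beta=(\lambda/\sigma^2)^{1/3},\qquad L=|\beta|^{-1},\qquad v_y=1-e^{-\lambda S_y},\qquad \rho=Ev_0 .$$
Call sites *unrelated* if none descends from another. For fixed $j$, and sites within $3D$ rows of each other,
$$E\big[|v_{y_1}\cdots v_{y_j}|;\text{ unrelated}\big]\le CL^{-j}\min\{1,|y_1-y_2|/L\}, \tag{8}$$
where the minimum is omitted for $j=1$. Bounds of this kind for coalescing particles appear in [10].

To prove (8), mark sites independently with probability $1-e^{-|\lambda|}$, and call a site *live* if it has a marked descendant. Then $|v_y|\le CP(y\text{ live}\mid\text{all }\xi)$. Each row contains at most one descendant of $y$ on average, so (7) with $n=\lceil L^2\rceil$ gives $P(y\text{ live})\le C/L$.

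Unrelated live sites are joined to marks by disjoint paths. Reimer's inequality [11] says that two events in a finite product space occur on disjoint sets of coordinates with probability at most the product of their probabilities. It applies here by truncation. This gives the bound $CL^{-j}$ and reduces the other bound to $j=2$.

For $j=2$, measure rows from $y_1$ and let $i$ be the smallest of $n$ and the rows of the two marks. Cut both paths when they first reach a row $\ge i$. The total weight of the disjoint initial pieces is at most $C|y_1-y_2|(1+|i|)^{-1/2}$, by (5) for the reversed walks. If $i<n$, one endpoint is marked and the other is live, which costs $CL^{-4}$. If $i=n$, both are live, which costs $CL^{-2}$. Summing over $i$ proves (8).

**(iii) The interval equation.** Process the rows in order of decreasing $t$. First, each site $y$ of the current row absorbs the particles sitting on it and becomes a particle of mass $S_y$. We call this the *injection*, since it adds one unit of mass per site. Then these particles jump to their parents one at a time, from right to left. The position $r_z$ of a particle $z$ is the $X$-coordinate of the site it occupies.

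Let $W_n(I)$ be the product of $e^{-\lambda S_z}$ over the particles with position in $I$ after row $n$ is finished. Let $W(I)$ be the same product just before particle $0$ jumps, with particle $0$ omitted.

Errors below are estimated using the following facts. Coexisting particles are unrelated, and boundedly many lie in a unit interval. Adding or removing particles changes a product by at most the sum of their $|v_z|$. An injection changes it by $O(L^{-3}(1+|I|))$. By (8), one particle costs $L^{-1}$, a pair at bounded distance costs $L^{-3}$, and each further particle costs another $L^{-1}$.

Let $I$ consist of one or two intervals, with endpoints $x_i$ and total length $|I|$. Define
$$\Phi(I)=\frac1m\int_0^mEW_n(I+a)\,da,\qquad \phi(k)=\Phi((0,k]).$$
The sites of a row are spaced $m$ apart in $X$, so $\Phi$ does not depend on $n$. The mean changes caused by the jumps and by the injection therefore cancel. Translating each jumping particle to the origin gives
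$$\int E[v_0W(I+a)]\,\big[\mathbf 1\{0\in I+a\}-P(-\eta\in I+a)\big]\,da=\lambda|I|\Phi(I)+O(L^{-4}+L^{-6}|I|^2). \tag{9}$$
On the right we used that the number of sites of a row in $I+a$ differs by $O(1)$ from its average $|I|/m$, and that $EW_n(I+a)=\Phi(I)+O(L^{-1})$.

Differentiating $\Phi$ in an endpoint picks out a particle at that endpoint. Particle $0$ sits at $-\eta_0=-X(\xi_0)$ for $t(\xi_0)$ rows. So, almost everywhere,
$$\pm\partial_i\Phi=\frac1m\sum_{j\ge0}E\big[v_0\mathbf 1\{t(\xi_0)>j\}\,W_{-j}(I-x_i-\eta_0)\big]+O(L^{-3}). \tag{10}$$
Here the plus sign is for left endpoints, and particle $0$ is omitted from $W_{-j}$.

Let $\psi(k)=\mathrm{Ai}(\beta k)/\mathrm{Ai}(0)$. Then $\sigma^2\psi''=\lambda k\psi$. Since $|\arg\beta|\le\pi/6$, we also have $|\psi^{(j)}(k)|\le CL^{-j}e^{-k/L}$. Put
$$R^\pm_g(r)=\int_0^\infty g(k)\,W(r\pm(0,k])\,dk .$$
Integrate (9) for $I=(0,k]$ against $\psi(k)$. The left side becomes $E\,v_0[G(-\eta_0)-G(0)]$, where
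$$G(r)=-\iint_{a<r\le b}\psi(b-a)W((a,b])\,da\,db .$$
We have $G'=R_\psi^--R_\psi^+$. Between particles, $G''=2+R^+_{\psi'}+R^-_{\psi'}$. At an occupied position $r$, $G'$ jumps by $-(1-W(\{r\}))(R^+_\psi+R^-_\psi)(r)$. The average of $G(-\eta_0)-G(0)$ over $\eta_0$ is exactly $\int e(r)\,G''(dr)$. Hence
$$\sigma^2\rho+\int e(r)E\big[v_0(R^+_{\psi'}+R^-_{\psi'})(r)\big]dr-\Theta=\lambda\int_0^\infty k\psi\phi\,dk+O(L^{-3}), \tag{11}$$
where, summing over the other particles present,
$$\Theta=E\Big[v_0\sum_zv_z\,e(r_z)(R^+_\psi+R^-_\psi)(r_z)\Big].$$

To evaluate the integral on the left, we claim that for $g=\psi'$ and $g=L\psi''$,
$$-\int_0^\infty g\phi'\,dk=\frac1mE\big[t(\xi_0)\,v_0R^\pm_g(-\eta_0)\big]+O(L^{-3}). \tag{12}$$
This follows from (10) once $W_{-j}$ is replaced by $W$. The intervening injections cost $O(L^{-3})$, as do the jumps at bounded distance from $0$. A more distant jump changes $R_g^\pm$ by $v_z$ times an integral over the stretch jumped. If the integrand is frozen at the starting point, the conditional mean is zero because $E\eta=0$. The remainder is at most
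$$C|v_z|e^{-|r_z|/L}\Big(L^{-2}+L^{-1}\sum_{z'\text{ near }z}|v_{z'}|\Big).$$
Multiplying by $|v_0|$, applying (8) and summing over $z$ gives $O(L^{-3})$. This proves (12).

For bounded $r$ and either choice of $g$, Taylor's formula gives
$$Ev_0R^\pm_g(r)=Ev_0R^\pm_g(0)\mp r\big[\rho g(0)+Ev_0R^\pm_{g'}(0)\big]+O(L^{-3}),$$
and the bracket is $O(L^{-2})$. Taking $g=L\psi''$ in (12) now shows that the two quantities $Ev_0R^\pm_{\psi''}(0)$ agree within $O(L^{-3})$. So for $g=\psi'$ the terms linear in $r$ cancel when the two signs are added, and (12) gives
$$E\big[v_0(R^+_{\psi'}+R^-_{\psi'})(r)\big]=2\psi'(0)+2\int_0^\infty\psi''\phi\,dk+O(L^{-3}).$$
Substituting this in (11) and using the Airy equation removes the unknown $\phi$:
$$\rho=\alpha\beta+\Theta/\sigma^2+O(L^{-3}). \tag{13}$$

**(iv) The appearance of $\ell$.** Let $n_u$ be the sum of $v_z$ over the children $z\succ0$ of $u$. Let $K=\sum v_zv_{z'}$, summed over unordered pairs of children of $0$. Expanding the product over the children gives
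$$v_0=n_0+\lambda-K+(\text{terms of mean modulus }O(L^{-4})). \tag{14}$$
For $u\prec0$ define
$$\Pi(u)=E[n_0n_uY],\qquad Y=\sum_\pm\int_{\sqrt L}^\infty\psi(k)\,W(\pm(\sqrt L,k])\,dk .$$
By (8) and (14), $\Theta=\sum_ue(X(u))\Pi(u)+O(L^{-5/2})$.

Let $H$ be even and exponentially decaying, with $H(0)=0$. We claim that
$$\sum_u\Pi(u)\big[H(u)-EH(u+\xi)\big]=O(L^{-3}),\qquad \sum_u\Pi(u)p(-u)=E[KY]+O(L^{-3}). \tag{15}$$
Consider pairs of sites that both come after both of their parents in $\prec$. The sum $\sum_un_0n_uH(u)$ runs over such pairs, translated so that the later parent is at $0$. Translate them instead so that the earlier of the two sites is at $0$. The sum becomes $\sum_uv_0n_uH(u+\xi_0)$. For pairs with a common parent, the same translation turns $K$ into $\sum_uv_0n_u\mathbf 1\{u+\xi_0=0\}$.

Under this translation $Y$ is shifted by $O(|u|)$ and evolved through at most $D+1$ rows. For $|u|\le c\sqrt L$ the pair contributes to neither version of $Y$, so (8) bounds the resulting error by $C|u|^2L^{-3}$. This is summable against the exponential weights, and larger $u$ are negligible. Finally, $\xi_0$ is independent of $v_0n_uY$, and replacing $v_0$ by $n_0$ costs $O(L^{-3})$. This proves (15).

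Take $H=h-\ell$ away from $0$. By (6),
$$H(u)-EH(u+\xi)=2e(X(u))-\ell p(-u).$$
So (15) gives $\Theta=\frac\ell2E[KY]+O(L^{-5/2})$. Removing the cutoff $\sqrt L$ has the same cost, and (13) becomes
$$\rho=\alpha\beta+\frac{\ell}{2\sigma^2}(J_++J_-)+O(L^{-5/2}),\qquad J_\pm=\int_0^\infty\psi(k)\,E[KW(\pm(0,k])]\,dk. \tag{16}$$

**(v) Universality of $J_\pm$.** Fix a smooth even probability density on $[-1,1]$, and let $\omega$ be its dilation to width $M$, where $C\le M\le L$. A bar denotes convolution with $\omega$ in each endpoint of $I$. Put $\mathcal L=\frac{\sigma^2}2\sum\partial_i^2-\lambda|I|$. If the endpoints are at least $4M$ apart and $|I|\le L^{3/2}$, then
$$\mathcal L\bar\Phi=O(L^{-1}M^{-2}+ML^{-3}). \tag{17}$$

To see this, let $\chi_i=E[v_0W(I-x_i)]=O(L^{-1})$. By (10), $\chi_i=\pm\partial_i\Phi+O(L^{-2})$. Up to $O(L^{-3})$, the left side of (9) is
$$\sum_i\pm\int\Delta(r)\,\chi_i(\dots,x_i-r,\dots)\,dr,\qquad \Delta(r)=\mathbf 1\{r<0\}-P(r<-\eta).$$
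Since $\int\Delta=0$ and $\int r\Delta=-\sigma^2/2$, smoothing and Taylor expansion give (17).

For one interval let $\Psi(I)=\psi(|I|)$. For two intervals, let the endpoints perform independent Brownian motions of variance $\sigma^2$ until their first collision at time $T$, and set
$$\Psi(I)=E\Big[e^{-\lambda\int_0^T|I_t|dt}\,\psi(|I_T|)\Big].$$
With $d$ the diameter of $I$, we show that
$$|\Phi(I)-\Psi(I)|\le CL^{-1/6}(1+d/L)^2. \tag{18}$$
Take $M=L^{2/3}$, so that $\bar\Phi-\Phi=O(L^{-1/3})$ and $\mathcal L\bar\Phi=O(L^{-7/3})$. We apply Itô's formula, using that the exponential factor has modulus at most one.

For one interval of length $k$, stop when the length leaves $(4M,L^{7/6})$. The mean time is at most $CkL^{7/6}$, and the upper exit has probability at most $kL^{-7/6}$. At the lower exit both functions are $1+O(L^{-1/3})$. Thus $\phi(k)-\psi(k)=O(L^{-1/3}+kL^{-7/6})$.

For two intervals, adjacent gaps $g,g'$ between endpoints make $gg'+\sigma^2t$ a martingale, so $ET\le gg'/\sigma^2$. Stop when a gap is at most $4M$ or $|I|\ge L^{3/2}$. The second exit has probability at most $dL^{-3/2}$. At the first exit $\Phi=\phi(|I|)+O(L^{-1/3})$. There also $\Psi=\psi(|I|)+O(Md/L^2)$, because $\mathcal L\psi(|I|)=\sigma^2\psi''=O(L^{-2})$ and the remaining mean collision time is $O(Md)$. Since $d$ is a nonnegative martingale, (18) follows.

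We next express $K$ through $\Phi$. Let $M$ be general again. Take a single interval $I$ as in (17) and a point $x_0$ at distance at least $4M$ from it. Define $F(x_0,I)$ as $\Phi(I)$ was defined, but with the extra factor $Z=\sum_zv_z\,\omega(r_z-x_0-a)$ in the expectation. Its mean change over one row is zero. Multiplied by $m$ and smoothed in the endpoints of $I$, this change has three parts.

1. Jumps near the endpoints of $I$ give $\frac{\sigma^2}2(\partial_1^2+\partial_2^2)\bar F+O(L^{-2}M^{-2})$. This is the derivation of (17) with the factor $Z$ included. That factor costs $L^{-1}$, and its change under a bounded shift or a bounded number of rows costs $L^{-1}M^{-1}$.
2. Jumps in the support of $\omega$ give $\frac{\sigma^2}2\int\omega''(x_0+a)E[v_0W(I+a)]\,da+O(L^{-1}M^{-3})$ before smoothing. Counting particles as in (10) identifies this with $\frac{\sigma^2}2\partial_0^2F$, within the same error.
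3. By (14), the injection gives $-\lambda|I|\bar F+\lambda\phi(|I|)-E[KW(I-x_0)]+O(ML^{-4})$.

Hence, with $\partial_0^2$ included in $\mathcal L$,
$$E[KW(I-x_0)]=\lambda\phi(|I|)+\mathcal L\bar F+O(L^{-1}M^{-3}+ML^{-4}). \tag{19}$$
Expanding the product over a short interval to first order gives, for $1\le r\le M$,
$$F(x_0,I)=\frac1r\int\omega(a-x_0)\big[\Phi(I)-\Phi(I\cup(a,a+r])\big]\,da+O\Big(\frac r{LM}\Big). \tag{20}$$

Choose $M=\zeta L$ and $r=\zeta^4L$, where $\zeta$ is small and $\zeta\ge L^{-1/42}$. In $J_+$, replace $(0,k]$ by $(4M,k]$ and restrict to $8M\le k\le L/\zeta$. By (8) this costs $O(\zeta L^{-2})$. Insert (19) and (20), and replace $\Phi$ by $\Psi$ using (18). Each derivative falls on $\omega$ and costs $M^{-1}$. We obtain
$$\frac\beta\lambda J_+=\kappa_\zeta(\arg\lambda)+O(\zeta+L^{-1}\zeta^{-3}+L^{-1/6}\zeta^{-6})=\kappa_\zeta(\arg\lambda)+O(\zeta).$$
The quantity $\kappa_\zeta$ is built from $\Psi$ and $\omega$ alone. By Brownian scaling it depends neither on $L$ nor on the rule. By reflection, $J_-$ obeys the same estimate with the same $\kappa_\zeta$.

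Letting $L\to\infty$ shows that $|\kappa_\zeta-\kappa_{\zeta'}|\le C\zeta$ for $\zeta'<\zeta$. So $\kappa_\zeta$ has a limit $\kappa(\arg\lambda)$, and $\beta J_\pm/\lambda=\kappa(\arg\lambda)+O(L^{-1/42})$. The function $\beta J_+/\lambda$ is analytic in $\operatorname{Re}\lambda>0$ and continuous up to the imaginary axis away from $0$. Its locally uniform limit under $\lambda\to\epsilon\lambda$, $\epsilon\to0$, has the same properties and is constant on rays. Therefore $\kappa$ is a constant, and (16) gives
$$1-Ee^{-\lambda S}=\alpha\beta+\kappa\ell\beta^2+O(|\lambda|^{2/3+1/126}),\qquad \operatorname{Re}\lambda\ge0. \tag{21}$$

To bound $\kappa$, take $\lambda>0$. Since $En_0=\rho$, (14) gives $EK=\lambda+O(L^{-4})$. The events that two given sites are live children of $0$, and that $I$ holds another live particle, can only occur together on disjoint paths. Reimer's inequality therefore gives
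$$EK\cdot EW(I)\le E[KW(I)]\le EK .$$
By (18), $\kappa$ lies between $\beta\int_0^\infty\psi^2=\alpha^2$ and $\beta\int_0^\infty\psi=1/(3\mathrm{Ai}(0))$.

**(vi) High frequencies.** Call the rows $j-D<t\le j$ strip $j$, and let $A_j$ be the set of toppled sites in it. These sets form a Markov chain, which we start from any finite $A_0$. Let $U_n$ count the topplings in rows $1,\dots,n$. We show that for every $\gamma>0$,
$$\big|E[e^{i\theta U_n}g(A_n)]\big|\le C\exp(-cn|\theta|^{2/3+\gamma}) \tag{22}$$
whenever $|\theta|\le\pi$, $|g|\le1$ and $g(\emptyset)=0$. The constants may depend on $\gamma$, but not on $A_0$ or $g$.

By the Markov property it suffices to prove a contraction over one block of rows. If primes denote a coupled copy of the avalanche, averaging the two copies bounds the left side of (22) by
$$P(A_n\ne\emptyset)-c\theta^2E\big[(U_n-U_n')^2;\ A_n=A_n'\neq\emptyset,\ |\theta(U_n-U'_n)|\le\pi\big],$$
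and hence, for $c$ small, by
$$1-c\theta^2E\big[(U_n-U_n')^2;\ A_n=A_n',\ |\theta(U_n-U'_n)|\le\pi\big]. \tag{23}$$

Call $y$ *mixed* if $0<\pi_y<1$. A site that is not mixed has the same state as all its possible parents. Since $\mathcal N$ generates $\mathbb Z^2$, a toppled and an untoppled site in a strip $j\ge C$ force a mixed site within bounded distance of the segment joining them.

For $|\theta|$ bounded away from zero, take $n$ to be a large constant. If $P(A_n\neq\emptyset)\le1/2$ we have a contraction. Otherwise, with probability at least $1/2$ there is a mixed site in rows $1,\dots,n-D$. Resample the parent of the first one. With probability at least $c$, that site has no children and changes state. Then $U_n-U_n'=\pm1$ and $A_n=A_n'$, so (23) gives a contraction by $1-c\theta^2$.

For small $|\theta|$ and small $\gamma$, ignoring integer parts, set
$$N=|\theta|^{-2/3+3\gamma},\qquad R=N^{1/2+\gamma},\qquad n=N^{1+3\gamma}.$$
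The quantity $Q_j=\sum_{y\in A_j}P(t(\xi)>j-t(y))$ is comparable to $|A_j|$. It is a martingale, since its increment is the sum of $\mathbf 1\{y\text{ topples}\}-\pi_y$ over the new row. The covariance of two toppling indicators is at most the probability that the first site topples and the two lines meet in a row $\ge1$. Lines at separation $u$ meet within $j$ rows with probability at most $Cj/|u|^2$, by Doob's inequality. Translation invariance then gives
$$\operatorname{Var}Q_j\le C|A_0|\sqrt j. \tag{24}$$

If $|A_0|\le c_0\sqrt N$ with $c_0$ small, the avalanche dies within $N$ rows with probability at least $1/2$ by (7), which is a contraction. Otherwise choose $c_0\sqrt N$ sites $y$ of $A_0$, and let $Q(y)$ be their separate contributions to $Q_N$. By (7) and (24), for small $c_1$ the sum $\sum_yQ(y)\mathbf 1\{Q(y)>c_1\sqrt N\}$ has mean at least $c\sqrt N$ and second moment at most $CN$. It is therefore positive with probability at least $c$.

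Azuma's inequality confines the lines involved. So, with probability at least $c$, some $X$-window of width $R$ in strip $N$ contains $c_1\sqrt N$ toppled sites. Since $A_N$ is finite, we can slide the window until it contains at least that many sites of each state.

Restart from such a strip, relabeled as strip $0$, and put $N'=c_2N$ with $c_2$ small. Let $\mathcal B$ be the box of rows $1,\dots,N'$ within distance $2R$ of the window. By (24) and Azuma's inequality, with probability at least $1/2$ the descendants of both groups survive to strip $N'$ and stay within distance $R$ of the window. The first $N'/2$ rows of $\mathcal B$ then contain at least $cN$ mixed sites.

Obtain the primed copy by resampling all parents in $\mathcal B$. Let $\mathcal E$ be the event that no line from strip $n$ enters strip $N'$ within distance $R$ of $\mathcal B$. It depends only on the rows beyond $N'$, and (7) gives $P(\mathcal E)\ge1-CRn^{-1/2}\ge1/2$.

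Condition on the parents outside $\mathcal B$ and reveal those inside in increasing order. The martingale increment of $U_n$ at $y$ is $\mathbf 1\{y\text{ topples}\}-\pi_y$ times the conditional mean number of descendants of $y$ up to row $n$. Counting descendants only up to row $N'$ decreases the second factor and makes it independent of $\pi_y$ and $\mathcal E$. Its mean is then at least $(N'-t(y))/D$. By Jensen's inequality,
$$E[(U_n-U_n')^2;\mathcal E]\ge2P(\mathcal E)\sum_{y\in\mathcal B}E[\pi_y(1-\pi_y)]\frac{(N'-t(y))^2}{D^2}\ge cN^3 .$$

Only sites whose lines pass through $\mathcal B$ can change state, so $|U_n-U'_n|\le Cn^2$ always. By Azuma's inequality, outside an event of probability smaller than any power of $1/N$, these lines move less than $R$ in any $N$ rows and less than $n^{1/2+\gamma}$ in $n$ rows. In that case $\mathcal E$ implies $A_n=A_n'$, and
$$|\theta(U_n-U_n')|\le C|\theta|n^{3/2+\gamma}\le\pi .$$
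So (23) gives a contraction by $1-c\theta^2N^3=1-c|\theta|^{9\gamma}$ over $N+n\le|\theta|^{-2/3}$ rows. Iterating and renaming $\gamma$ proves (22).

**(vii) Inversion.** Split
$$P(S=s)=\frac1{2\pi}\int_{-\pi}^\pi E\,e^{i\theta(S-s)}\,d\theta$$
with a smooth cutoff at $|\theta|=s^{-1+4\gamma}$, and let $n=s^{2/3-\gamma}$.

The high-frequency part is smaller than every power of $1/s$. On $A_n\neq\emptyset$ this follows from (22), with the phase of the later topplings absorbed into $g$. On $A_n=\emptyset$, Azuma's inequality gives $S\le Cn^{3/2+\gamma}<s/2$ outside a negligible event, and repeated integration by parts in $\theta$ applies.

In the low-frequency part, insert (21) with $\lambda=-i\theta$. The remainder contributes $O(s^{-(1-4\gamma)(5/3+1/126)})$. Up to errors smaller than every power, the constant term contributes nothing and each $-(-i\theta)^a$ contributes $a\,s^{-1-a}/\Gamma(1-a)$. Taking $\gamma$ small gives
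$$P(S=s)=\frac{\alpha\,s^{-4/3}}{3\Gamma(2/3)\,\sigma^{2/3}}+\frac{2\kappa\ell\,s^{-5/3}}{3\Gamma(1/3)\,\sigma^{4/3}}+O(s^{-5/3-\delta}),$$
which is (3). ∎

The theorem determines what a power-law fit measures. The exponent read off between sizes $s$ and $2s$ is
$$1+\log_2\frac{P(S=s)}{P(S=2s)}=\frac73+\frac{2(1-2^{-1/3})}{\ln2}\,\frac{\kappa\ell}{(3\sigma^2s)^{1/3}}+O(s^{-1/3-\delta}).$$
It approaches $7/3$ from above, at the slow rate $s^{-1/3}$, exactly when lines can pass one another without merging. Such crossings are what create holes. This agrees with the observations of [2], where the two rules without holes gave the DR value and the others gave larger values.

Tully and Reiter rejected a crossover because they saw no length in the problem besides the range. But $\ell$ is a second length. For equal toppling onto $q$ consecutive sites of the next row, (4) gives $\ell=0$ for $q=2$, $\ell=1/\sqrt3$ for $q=3$, and $\ell=q^2/6+O(q)$ for large $q$. The two terms in (3) are comparable at $s\sim\ell^3/\sigma^2$, which grows as $q^4$. There is thus no conflict with the exponent $5/2$ found in [2] when the range is sent to infinity first.

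We have not found $\kappa$ in closed form, and the error term in (3) is not claimed to be optimal or uniform in the rule.
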